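\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\stay}{stay}
\DeclareMathOperator{\uniq}{uniq}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cB}{\mathcal{B}}

\title{Shallow Reductions Cannot Prove the\\ Small Set Expansion Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Small Set Expansion (SSE), we are given a regular graph and a density $\delta$. We must decide whether some set of density $\delta$ keeps almost all of its edges inside, or every such set keeps almost none. The hypothesis that this is NP-hard (SSEH) underlies the factor-two hardness of Minimum $k$-Vertex Cover. SSE reduces to Unique Games, and whether there is a reduction in the other direction has been open since 2010.

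We show unconditionally that there is none in a broad model, which contains the usual gadget reductions and the recent reduction proving the Unique Games Conjecture. The model puts no restriction on the size of the output graph or on how it is built. It asks that membership in the intended solution be computed from the source assignment by a decision tree of depth $N^{o(1)}$ with polynomials of degree $o(\log N)$ at its leaves, and that completeness have a low-degree sum-of-squares proof. If such a reduction promises a set keeping a $\kappa$ fraction of its edges, then on some NO instance its output has a set of the same size keeping an $\Omega(\kappa^2)$ fraction. So even the analogue of the 2-to-2 theorem for SSE is out of reach of these reductions.

We also deduce that they cannot prove factor-two hardness of Minimum $k$-Vertex Cover on regular graphs with $k=\Omega(n)$. We neither prove nor refute SSEH itself.
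\end{abstract}

\section{Introduction}

In \emph{Minimum $k$-Vertex Cover (Min $k$-VC)}, we look for $k$ vertices of a graph that touch as few edges as possible. Choosing the $k$ vertices of smallest degree gives a 2-approximation. Manurangsi~\cite{Man19} gave fast parameterized approximation schemes for this problem and for its maximization version. For the maximization version he also gave a polynomial time $0.92$-approximation, and Austrin and Stankovi\'c~\cite{AS19} later showed that about $0.929$ is the limit under the Unique Games Conjecture (UGC)~\cite{Kho02}. For Min $k$-VC, the tightness of the factor two~\cite{GK15} and the kernel lower bound of~\cite{Man19} rest on stronger assumptions about expansion.

For a set $S$ of vertices in a regular graph, let $\stay(S)$ be the probability that a random step from a random vertex of $S$ lands in $S$. Thus $1-\stay(S)$ is the edge expansion of $S$. The problem SSE$(\delta,\eta)$ asks whether some set of density $\delta$ has $\stay(S)\ge 1-\eta$, or all such sets have $\stay(S)<\eta$. The \emph{Small Set Expansion Hypothesis (SSEH)} of Raghavendra and Steurer~\cite{RS10} says that for every $\eta>0$ this is NP-hard for some $\delta>0$. It also gives tight hardness for Minimum $k$-Cut and Densest At-Least-$k$-Subgraph~\cite{Man18}.

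{\bf Small Set Expansion versus Unique Games.} SSE reduces to Unique Games~\cite{RS10}, and SSEH is equivalent to the hardness of Unique Games on small set expanders~\cite{RST12}. The two problems have subexponential algorithms of the same form~\cite{ABS10}. It has therefore been natural to look for a reduction from Unique Games to SSE. The question has become pressing. A proof of the UGC was released in September 2026~\cite{OAI26a}, so such a reduction would prove SSEH. Uniform Sparsest Cut and Minimum Bisection have also been shown NP-hard to approximate within every constant~\cite{OAI26b,Bon26}, while SSEH remains open.

There is a well-known informal obstacle (see~\cite{Kho06,RS10,RST12}): gluing gadgets along the constraints of an instance preserves the non-expanding sets of its constraint graph. This observation says nothing about a reduction that rewires the graph globally, or one whose vertices each depend on the entire assignment. We are not aware of an earlier theorem excluding either.

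{\bf The two halves of a reduction.} A reduction builds a graph from an instance. Its completeness proof then turns a good assignment $w$ into a set of vertices, and we call this second step the \emph{witness map}. We leave the first step completely free and restrict only the witness map and its analysis. Restricting the analysis to sum-of-squares (SoS) proofs follows Tulsiani's treatment of reductions~\cite{Tul09}.

\subsection{Our Results}

Our source problem is Gap-3XOR. Given equations $w_iw_jw_k=\pm1$ in variables $w\in\{\pm1\}^N$, it asks whether a $1-\varepsilon$ fraction can be satisfied or at most a $1/2+\varepsilon$ fraction can. This is NP-hard for every $\varepsilon>0$~\cite{Has01}.

Call $F:\{\pm1\}^N\to\mathbb{R}$ \emph{$(\ell,t)$-shallow} if there is a decision tree of depth at most $\ell$ on each leaf of which $F$ agrees with a polynomial of degree at most $t$. These polynomials may involve all the variables.

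\begin{definition}\label{def:cert}
Let $\varphi$ be a 3XOR instance and $G$ a regular graph with vertex set $V$. Let $\delta,\kappa\in(0,1]$ and put $\xi=\kappa^2\delta/1000$. An \emph{$(\ell,t,D)$-certificate for $(G,\delta,\kappa)$} is a family $(F_x)_{x\in V}$ of $(\ell,t)$-shallow functions such that the inequalities
\begin{equation}\label{eq:cert}
\E_x\,(F_x^2-F_x)^2\le\xi^2,\qquad \Big(\E_x F_x-\delta\Big)^2\le\xi^2,\qquad \E_{x\sim y}F_xF_y\ge\kappa\delta
\end{equation}
have degree-$D$ SoS proofs from the equations of $\varphi$.
\end{definition}

In words, if $w$ satisfies $\varphi$, then $(F_x(w))_x$ is essentially the indicator of a set of density $\delta$ with $\stay\ge\kappa$. A reduction is \emph{shallow} if, on every input, its output has a certificate with $\ell,D\le N^{o(1)}$ and $t=o(\log N)$. We do not bound its running time. Throughout, $\delta|V|$ is an integer that is at least two.

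The model covers the usual gadget reductions, including parallel repetition with polylogarithmically many rounds and composition with long or short codes. In these, $F_x$ reads few variables, and completeness is an average of local statements, each with a low-degree SoS proof. The model also allows adaptive queries. Finally, it allows dense witness maps, such as a polynomial approximation to a threshold of $\sum_i g_{x,i}w_i$. This last case is the reason for the tolerance $\xi$.

\subsection*{Small Set Expansion}

Our main result says that, for suitable NO instances, every certificate can be rounded to an actual set.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, there is a 3XOR instance $\varphi$ on $N$ variables, of value at most $1/2+\varepsilon$, with the following property. Let $G$ be any regular graph and let $\delta,\kappa\in[N^{-c},1]$. If $(G,\delta,\kappa)$ has an $(N^c,\,c\log N,\,cN)$-certificate, then $G$ has a set $S$ of density exactly $\delta$ with
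\[
\stay(S)\ge10^{-5}\kappa^2 .
\]
\end{theorem}

The theorem transfers to other source problems. Let $\Pi$ be a gap constraint satisfaction problem over a fixed alphabet, with labels written in bits. Shallow reductions from $\Pi$ are defined as above, where the proofs use the axiom that the labeling attains the YES value. Call a polynomial-size reduction from Gap-3XOR to $\Pi$ \emph{local} if
\begin{itemize}
\item each bit of the intended labeling depends on $O(1)$ variables, and
\item the axiom for this labeling has a constant-degree SoS proof from the equations.
\end{itemize}
The standard reductions to Gap-3SAT and Label Cover are local. So is the reduction to Unique Games described in~\cite[Section~1.3]{OAI26a}: each label is computed from a constant number of equations, and completeness is checked one tuple of equations at a time. This is our only use of~\cite{OAI26a}.

\begin{corollary}\label{cor:sse}
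Fix $\delta,\kappa\in(0,1]$. Let $\Pi$ be Gap-3XOR or any problem to which it reduces locally, such as Label Cover or Unique Games. There is no shallow reduction from $\Pi$ to distinguishing graphs with a density-$\delta$ set of $\stay\ge\kappa$ from graphs in which all such sets have $\stay<10^{-5}\kappa^2$. In particular, there is none to SSE$(\delta,\eta)$ for $\eta\le10^{-6}$ and any $\delta>0$.
\end{corollary}

Thus Unique Games and SSE are separated in this model. Taking $\kappa=1/2$ also excludes the SSE analogue of the 2-to-2 theorem~\cite{KMS18}, which gave completeness $1/2$ and arbitrarily small soundness for Unique Games.

\subsection*{Minimum $k$-Vertex Cover}

In a regular graph, a set of density $\delta$ touches a $(2-\stay(S))\delta$ fraction of the edges. A reduction to Min $k$-VC with YES value $r\in[\delta,2\delta)$ is therefore called shallow if it has certificates with $\kappa=2-r/\delta$.

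\begin{corollary}\label{cor:kvc}
For $\Pi$ as in Corollary~\ref{cor:sse}, no shallow reduction from $\Pi$ gives a gap of $2-10^{-6}$ for Min $k$-VC on regular $n$-vertex graphs with $k=\Omega(n)$.
\end{corollary}

Let us sketch the proof of Theorem~\ref{thm:main}. The instance $\varphi$ has the pseudo-expectation of Grigoriev~\cite{Gri01} and Schoenebeck~\cite{Sch08}, which satisfies~\eqref{eq:cert}. After some conditioning, we split the Fourier expansion of each $F_x$ into two parts.
\begin{enumerate}
\item \emph{Monomials containing a variable that is influential for $F_x$.} Any fixed monomial is of this kind for very few vertices $x$. These coefficients are therefore sparse functions on $V$, and they give tiny non-expanding sets. This is a precise form of the informal obstacle above.
\item \emph{The remaining monomials.} These may be spread over the whole graph. Our main step, Proposition~\ref{prop:key}, shows that they do not notice the equations. Their sum, evaluated at a uniformly random assignment, essentially lies in $[0,1]$. It is then a genuine fractional solution, although the assignment violates half of the equations.
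\end{enumerate}
Several tools are adapted from earlier work. The closure operation is standard in proof complexity~\cite{AR01,BGMT12}. The conditioning step follows regularity lemmas for polynomials~\cite{DSTW10} and global correlation rounding~\cite{BRS11,RT12}. Lemma~\ref{lem:inv} is in the spirit of the invariance principle~\cite{MOO10}, and Lemma~\ref{lem:stab} adapts an argument of Schramm and Steif~\cite{SS10}. The sparse part is rounded by correlated sampling as in~\cite{KT02}.

\section{Notations}

A \emph{regular graph} is a symmetric distribution $x\sim y$ on $V\times V$ with uniform marginals, so weights and loops are allowed. We write $\mu(S)=|S|/|V|$. For $u,v:V\to\mathbb{R}$, put $\cB(u,v)=\E_{x\sim y}u(x)v(y)$ and $\|u\|_V^2=\E_xu(x)^2$. Then $|\cB(u,v)|\le\|u\|_V\|v\|_V$ and $\stay(S)=\cB(\one_S,\one_S)/\mu(S)$.

Polynomials in $w$ are multilinear, $Q=\sum_A\widehat Q(A)\chi_A$ with $\chi_A=\prod_{i\in A}w_i$. The symbol $\E_w$ always refers to the uniform distribution. We put
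\[
\langle Q,R\rangle=\E_w QR,\qquad \|Q\|^2=\langle Q,Q\rangle,\qquad \Inf_a(Q)=\sum_{A\ni a}\widehat Q(A)^2 .
\]
The \emph{part of $Q$ avoiding $X$} is the sum of its terms with $A\cap X=\emptyset$. Equivalently, it is the average of $Q$ over the variables in $X$. For real $s$, let $\Delta(s)$ be the distance from $s$ to $[0,1]$. The function $\Delta^2$ is convex, and $\Delta(s)\le\min(|s|,|s^2-s|)$.

A degree-$D$ SoS proof of $Q\ge0$ writes $Q$ as a sum of squares plus polynomial multiples of the equations, modulo $w_i^2=1$, with every term of degree at most $D$.

A \emph{system} is a list of equations $\chi_e=b_e\in\{\pm1\}$ with $|e|\le3$, in which each variable occurs at most $d$ times. For a set $J$ of equations, let $b_J=\prod_{e\in J}b_e$. Let $V(J)$, $\partial J$ and $\uniq(J)$ be the sets of variables that occur in $J$ at least once, an odd number of times, and exactly once, respectively. The system is \emph{$(\alpha,m)$-expanding} if $|\uniq(J)|\ge\alpha|J|$ whenever $|J|\le m$. The following standard fact is proved in Appendix~\ref{app:hard}.

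\begin{lemma}\label{lem:hard}
For every $\varepsilon>0$ there are $d,\beta>0$ such that, for all large $N$, some 3XOR instance on $N$ variables is a $(1/2,\beta N)$-expanding system of value at most $1/2+\varepsilon$.
\end{lemma}

We fix $d$ and $\beta$ and let $N$ be large. Every system below has $\alpha\ge1/8$ and $m\ge\beta N/4$. Constants in $O(\cdot)$ may depend on $d$ and $\beta$.

\section{Shallow Functions on Expanding Systems}

\subsection{Canonical Forms}

Let $\Psi$ be $(\alpha,m)$-expanding. Call a set of variables \emph{short} if its size is at most $\alpha m/8$. Apart from the SoS proofs in a certificate, all sets and degrees that we use have size $O(\sqrt N)$, so they are short.

For short $A,A'$, write $A\equiv A'$ if $A\sd A'=\partial J$ for some $J$ with $|J|\le m/2$. By expansion, $J$ is unique and $|J|\le|A\sd A'|/\alpha\le m/4$. Hence $\equiv$ is an equivalence relation. For $|A|\le\alpha m/4$, define
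\[
\pE\chi_A=\begin{cases}b_J&\text{if }A=\partial J\text{ for some }J\text{ with }|J|\le m/2,\\0&\text{otherwise,}\end{cases}
\]
and extend linearly.

Give $A$ the weight $\omega(A)=\sum_{i\in A}(1+2^{-i})$. Distinct sets have distinct weights, and a smaller set has a smaller weight. The lightest set in an equivalence class is called \emph{canonical}. A subset $B$ of a canonical set $A$ is canonical: if $B'\equiv B$ were lighter than $B$, then $A\sd B\sd B'\equiv A$ would be lighter than $A$.

A polynomial is canonical if all its monomials are. The \emph{canonical form} $F^\circ$ of $F$ replaces each $\chi_A$ by $b_J\chi_{A'}$, where $A'$ is canonical and $A\sd A'=\partial J$. This operation is linear and does not raise the degree. Checking on monomials gives
\begin{equation}\label{eq:iso}
\pE[FH]=\langle F^\circ,H^\circ\rangle .
\end{equation}
So $\pE$ is nonnegative on squares and satisfies Cauchy--Schwarz. It also vanishes on multiples of $\chi_e-b_e$, whose canonical form is zero. Thus $\pE$ respects SoS proofs of degree at most $\alpha m/8$.

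We will use one elementary estimate. Put $M=\pE F^2$ and $b=\pE(F^2-F)^2$. Then $M-\sqrt M\le\pE(F^2-F)\le\sqrt b$. Since $(M-1)/2\le M-\sqrt M$, and $M/2\le M-\sqrt M$ when $M\ge4$, we obtain
\begin{equation}\label{eq:norm}
M\le1+2\sqrt b,\qquad\text{and}\qquad M\le b\ \text{ whenever }M\ge4 .
\end{equation}

\subsection{Conditioning and a Regularity Lemma}

Fixing variables can destroy expansion, so we fix a few more to restore it. For an assignment $\sigma$ to a set $U$, let $\Psi_\sigma$ be obtained by dropping the equations contained in $U$ and substituting $\sigma$ into the others. Call $U$ \emph{closed} if $\Psi_\sigma$ is $(\alpha/2,m/2)$-expanding. This depends only on $U$. We write $\pE_\sigma F$ for the pseudo-expectation of $F|_\sigma$ in $\Psi_\sigma$.

\begin{lemma}\label{lem:close}
Let $\Psi$ be $(\alpha,m)$-expanding with $\alpha\ge1/4$.
\begin{enumerate}
\item[(i)] Suppose that $O(\sqrt N)$ variables are requested one at a time. We can maintain a growing closed set that contains all requests, depends only on them, and has size at most $25$ times their number.
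\item[(ii)] If $\sigma$ assigns a closed set of size $O(\sqrt N)$, then $p(\sigma):=\pE\one_\sigma\ge0$ and $\pE[\one_\sigma F]=p(\sigma)\,\pE_\sigma F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R$ be the set of requests. We keep a set $J_0$ of equations, initially empty, and put $U=R\cup V(J_0)$. While some $J$ disjoint from $J_0$ has $|J|\le m/2$ and $|\uniq(J)\setminus U|<\alpha|J|/2$, we add $J$ to $J_0$. Since
\[
\uniq(J_0\cup J)\setminus R\ \subseteq\ (\uniq(J_0)\setminus R)\cup(\uniq(J)\setminus U),
\]
the inequality $|\uniq(J_0)\setminus R|\le\alpha|J_0|/2$ is preserved. If $|J_0|\le m$, expansion then gives $|J_0|\le2|R|/\alpha\le m/2$. By induction this bound always holds, so $|U|\le25|R|$. When the loop stops, $U$ is closed.

(ii) It suffices to take $F=\chi_A$ with $A$ disjoint from the closed set $U$. Expanding $\one_\sigma$ gives
\[
\pE[\one_\sigma\chi_A]=2^{-|U|}\sum_{\substack{|J|\le m/2\\ \partial J\setminus U=A}}\ \prod_{e\in J}b_e\chi_{e\cap U}(\sigma).
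\]
The equations of $J$ not contained in $U$ have boundary $A$ in $\Psi_\sigma$. As $U$ is closed, they number at most $2|A|/\alpha$ and are determined by $A$. The rest of $J$ is an arbitrary subset of the at most $d|U|$ equations contained in $U$. The sum therefore equals $2^{-|U|}\prod_{e\subseteq U}(1+b_e\chi_e(\sigma))\cdot\pE_\sigma\chi_A$. Taking $A=\emptyset$ identifies the first factor as $p(\sigma)$.
\end{proof}

A \emph{closed tree} is a decision tree that, at each node, requests a variable and then reads every variable added by part (i). By part (ii), $p$ is a probability distribution on its leaves, and $\pE_\sigma F$ is the average of $\pE_{\sigma'}F$ over the children $\sigma'$ of $\sigma$. We ignore nodes of probability zero. Let $F_\sigma$ denote the canonical form of $F|_\sigma$ in $\Psi_\sigma$.

\begin{lemma}\label{lem:reg}
Let $(F_x)_x$ be polynomials of degree at most $K$, where $x$ is drawn from any distribution. Starting at a node $\sigma_0$ of a closed tree, repeatedly request a variable $a$ with $\E_x\Inf_a(F_{x,\sigma})>\tau$, where $\sigma$ is the current node. Stop when there is none, or after $T$ requests. The probability that such a variable remains at the end is at most $K\,\E_x\pE_{\sigma_0}F_x^2/(\tau T)$.
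\end{lemma}

\begin{proof}
Consider $I(\sigma)=\E_x\sum_A|A|\,\widehat{F_{x,\sigma}}(A)^2$. It is nonnegative, and $I(\sigma_0)\le K\,\E_x\pE_{\sigma_0}F_x^2$. It suffices to show that each request lowers its expectation by at least $\tau$.

Suppose we request $a$ at $\sigma$ and move to a random child $\sigma'$. A canonical monomial $\chi_A$ becomes $s_A(\sigma')\chi_{B(A)}$, where $s_A(\sigma')$ is a sign and $B(A)$ does not depend on the values read. Moreover, $|B(A)|\le|A|-\one[a\in A]$. If $A\ne A'$ and $B(A)=B(A')$, then
\[
\E_{\sigma'}s_As_{A'}=\E_{\sigma'}\pE_{\sigma'}[\chi_A\chi_{A'}]=\pE_\sigma[\chi_A\chi_{A'}]=0 .
\]
Hence $\E_{\sigma'}\widehat{F_{x,\sigma'}}(B)^2=\sum_{A:B(A)=B}\widehat{F_{x,\sigma}}(A)^2$. It follows that $\E_{\sigma'}I(\sigma')\le I(\sigma)-\E_x\Inf_a(F_{x,\sigma})$.
\end{proof}

\subsection{An Invariance Lemma}

By~\eqref{eq:iso}, the equations do not affect the second moments of canonical polynomials. We now show that they barely affect fourth moments when influences are small. The reason is that an equation can only matter if three different factors meet near it, and a sum of cubes of small numbers is much smaller than the sum of their squares.

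\begin{lemma}\label{lem:inv}
There is $C_0=C_0(d)\ge2$ with the following property. Let $Q_1,\dots,Q_4$ be canonical polynomials of degree at most $t$, where $t\ge1$, with norms at most $3$ and all influences at most $\tau$. Then
\[
\big|\pE[Q_1Q_2Q_3Q_4]-\E_w[Q_1Q_2Q_3Q_4]\big|\le C_0^t\sqrt\tau .
\]
\end{lemma}

\begin{proof}
Call $(A_1,\dots,A_4)$ a \emph{configuration} if the $A_i$ are canonical sets of size at most $t$ and $A_1\sd\cdots\sd A_4=\partial J$ for a nonempty $J$ with $|J|\le m/2$. Then $|J|\le32t$. The left side is at most the sum of $\prod_i|\widehat{Q_i}(A_i)|$ over all configurations.

Split $J$ into connected components, where two equations are adjacent if they share a variable. The \emph{blocks} of the configuration are the sets $V(C)$ for the components $C$, together with the singletons in $\bigcup_iA_i\setminus V(J)$. The \emph{type} of a block is the set of indices $i$ such that $A_i$ meets it.

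A singleton block has a type of size two or four. A block $V(C)$ has a type of size at least three. Indeed, suppose that only $A_1$ and $A_2$, say, could meet it. Then $A_1\cap V(C)$ and $A_2\cap V(C)$ are canonical and differ by $\partial C$. So they are equal and $\partial C=\emptyset$, contradicting expansion.

For $I\subseteq[4]$ with $|I|\ge2$, let $Z_I$ record the equations in the blocks of type $I$ and the intersection of each $A_i$ with these blocks. The tuple $(Z_I)_I$ determines the configuration, and $Z^{(i)}=(Z_I)_{I\ni i}$ determines $A_i$. Set $f_i(Z^{(i)})=|\widehat{Q_i}(A_i)|$ if $Z^{(i)}$ arises from a configuration, and zero otherwise.

Each $A_i$ arises from at most $\Gamma:=2^{97dt}\,7^t\,2^{288t}$ values of $Z^{(i)}$, by the following count.
\begin{itemize}
\item The components meeting $A_i$ can be explored from $A_i$ with at most $dt+3d\cdot32t$ yes/no decisions about equations.
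\item Each of the at most $t$ blocks meeting $A_i$ has one of seven types.
\item Each of the other three sets meets the at most $96t$ variables of these components in some subset.
\end{itemize}
So $\sum f_i^2\le9\Gamma$. Furthermore, fix $I\ni i$ and a nonempty value of $Z_I$. Then $A_i$ must contain a fixed variable, so the sum of $f_i^2$ over its other arguments is at most $\Gamma\tau$.

For nonnegative $g_1,\dots,g_j$ with $j\ge2$, Cauchy--Schwarz gives $\sum_z\prod_ig_i(z)\le\prod_i(\sum_zg_i(z)^2)^{1/2}$. Each $Z_I$ is an argument of at least two of the $f_i$, so we can apply this to one $Z_I$ at a time. Every configuration has a nonempty $Z_I$ for one of the five types with $|I|\ge3$. Fix such a type, and sum over all other arguments first. Then bound one factor indexed by $I$ by $\sqrt{\Gamma\tau}$. At least two factors still depend on $Z_I$, so we can sum over it in the same way. The total is at most $5\sqrt{\Gamma\tau}\,(9\Gamma)^{3/2}\le C_0^t\sqrt\tau$.
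\end{proof}

\subsection{Decision Trees Do Not Disturb Low-Influence Polynomials}

In this subsection and the next, $\Psi$ is $(1/4,m)$-expanding and $L$ is a large parameter with $L^7\le\sqrt N$. Distances are taken in the graph joining two variables when they share an equation. Put $h=\lceil200\ln L\rceil$ and $\rho=2h$, and call $A$ \emph{far from $U$} if $\dist(A,U)>\rho$. There is $C_1=C_1(d)$ such that, whenever $|U|\le L^7$, at most $L^{C_1}$ variables lie within distance $\rho$ of $U$.

We first show that fixing $U$ gives no new way to write a far monomial without making it longer.

\begin{lemma}\label{lem:sep}
Let $|U|\le L^7$, and let $A$ be canonical and far from $U$, with $|A|\le2L$. Suppose that $|A'|\le|A|$ and $A\sd A'\sd\partial J\subseteq U$ for some $J$ with $|J|\le m/2$. Then $A'\equiv A$.
\end{lemma}

\begin{proof}
The case $A=\emptyset$ is trivial. By expansion, $|J|\le4(4L+L^7)<L^8$. The \emph{depth} of a variable is its distance from $A$, and the depth of an equation is the least depth of its variables. Let $n_j$ be the number of equations of $J$ at depth $j$, and let $J_{<j}$ consist of those of depth less than $j$.

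For $1\le j\le\rho$, consider $A_j=A\sd\partial J_{<j}\equiv A$. It agrees with $A'$ on the variables of depth less than $j$. It has at most $3n_{j-1}$ further variables, all at depth $j$. Since $|A_j|\ge|A|\ge|A'|$,
\begin{equation}\label{eq:tail}
A'\text{ has at most }3n_{j-1}\text{ variables of depth at least }j .
\end{equation}

Now let $1\le i\le j<\rho$, and consider the equations of $J$ with depth in $[i,j]$. Take a variable that occurs exactly once among them. It lies in neither $A$ nor $U$. So either it occurs in an equation of $J$ of depth $i-1$ or $j+1$, or it lies in $\partial J$ and hence in $A'$. By expansion and~\eqref{eq:tail},
\[
\tfrac14(n_i+\dots+n_j)\le6(n_{i-1}+n_{j+1}).
\]
Thus $\sum_{|j-h|\le s}n_j$ grows by a factor of at least $25/24$ at each step from $s=0$ to $s=h$. This gives $L^8>|J|\ge(25/24)^hn_h\ge L^8n_h$, so $n_h=0$. By~\eqref{eq:tail} with $j=h+1$, we conclude that $A'=A_{h+1}\equiv A$.
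\end{proof}

\begin{lemma}\label{lem:stab}
Consider a closed tree whose leaves fix at most $L^7$ variables each. Let $H$ be canonical, of degree at most $2L$, with all influences at most $\tau$. For a leaf $\pi$ fixing the set $U$, let $H^\pi$ consist of the terms of $H$ that are far from $U$. Then $H^\pi$ is canonical in $\Psi_\pi$, and
\[
\|H-H^\pi\|^2\le L^{C_1}\tau,\qquad \E_\pi\pE_\pi(H-H^\pi)^2\le2L^{C_1+1}\tau .
\]
\end{lemma}

\begin{proof}
Let $A$ be a far monomial of $H$, and let $A'$ be its canonical representative in $\Psi_\pi$. Lemma~\ref{lem:sep} gives $A'\equiv A$ in $\Psi$. So $\omega(A')\ge\omega(A)$, and hence $A'=A$. Thus $H^\pi$ is canonical in $\Psi_\pi$. The first bound holds because every removed term contains one of at most $L^{C_1}$ variables.

For the second bound, let $H_k$ be the part of $H$ of degree exactly $k$. Let $A\ne A'$ be monomials of $H_k$ with $A$ far. Then $A$ and $A'\setminus U$ are inequivalent in $\Psi_\pi$, since otherwise Lemma~\ref{lem:sep} would give $A\equiv A'$ in $\Psi$. Therefore
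\[
\pE_\pi H_k^2=\|H_k^\pi\|^2+\pE_\pi(H_k-H_k^\pi)^2 .
\]
The left side averages to $\pE H_k^2=\|H_k\|^2$. Hence $\E_\pi\pE_\pi(H_k-H_k^\pi)^2=\E_\pi\|H_k-H_k^\pi\|^2$. Summing over $1\le k\le2L$ with Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{The Low-Influence Part Is Bounded}

Over a product space, averaging a Boolean function over its influential variables leaves a function with values in $[0,1]$. Here no such averaging is available, because the equations determine a variable from its neighbors. The conclusion nevertheless holds, and it holds at uniformly random assignments. Put $\tau_0=L^{-C_1-6}$.

\begin{proposition}\label{prop:key}
Let $F$ be $(L,t)$-shallow, where $t\ge1$ and $C_0^t\le L$. Let $F^{\rm lo}$ be the part of $F^\circ$ avoiding the variables $a$ with $\Inf_a(F^\circ)>\tau_0$. Then
\[
\E_w\Delta(F^{\rm lo})^2\le2\,\pE(F^2-F)^2+O(1/L).
\]
\end{proposition}

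The idea is to average the leaf polynomials of $F$. Each of them is nearly Boolean at a uniform point by Lemma~\ref{lem:inv}, so their average is nearly bounded. Lemma~\ref{lem:stab} then shows that this average has essentially the same low-influence part as $F$.

\begin{proof}
Write $b=\pE(F^2-F)^2$. If $\|F^\circ\|^2\ge4$, then $\E_w\Delta(F^{\rm lo})^2\le\|F^\circ\|^2\le b$ by~\eqref{eq:norm}. So assume $\|F^\circ\|\le2$. Note that $t\le L$, so $F$ has degree at most $2L$.

{\bf Averaging the leaves.} Build a closed tree that first follows the decision tree of $F$ and then applies Lemma~\ref{lem:reg} to $F$ alone, with $\tau=L^{-4}$ and $T=L^6$. Its leaves fix at most $25(L+L^6)\le L^7$ variables, and each $F_\pi$ has degree at most $t$. Call $\pi$ \emph{good} if all influences of $F_\pi$ are at most $L^{-4}$. A leaf is bad with probability at most $8/L$.

Every good leaf satisfies
\[
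\E_w\Delta(F_\pi)^2\le\pE_\pi(F^2-F)^2+1/L .
\]
If $\|F_\pi\|\ge2$, this follows from~\eqref{eq:norm}. Otherwise, apply Lemma~\ref{lem:inv} in $\Psi_\pi$ to $F_\pi,F_\pi,F_\pi-1,F_\pi-1$, and use $\Delta(s)\le|s^2-s|$.

Let $Q=\E_\pi[\one_{\rm good}F_\pi]$. By convexity, $\|Q\|\le2$ and
\begin{equation}\label{eq:Qbounded}
\E_w\Delta(Q)^2\le b+1/L .
\end{equation}
The polynomial $Q$ is canonical in $\Psi$. Indeed, if a monomial of $F_\pi$ had a lighter equivalent in $\Psi$, deleting the fixed variables from it would give a lighter equivalent in $\Psi_\pi$.

{\bf Comparing $Q$ with $F$.} Put $\tau_1=L^{-C_1-3}$. Let $H$ be canonical, of degree at most $2L$, with all influences at most $4\tau_1$. We use~\eqref{eq:iso}, Lemma~\ref{lem:stab} and Cauchy--Schwarz, together with $\E_\pi\|F_\pi\|^2\le4$, to get
\[
\langle H,F^\circ\rangle=\E_\pi\pE_\pi[HF]=\E_\pi\langle H^\pi,F_\pi\rangle+O(1/L)=\E_\pi\langle H,F_\pi\rangle+O(1/L).
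\]
The bad leaves contribute at most $2\sqrt{8/L}\,\|H\|$ to the last average. Hence
\begin{equation}\label{eq:test}
|\langle H,Q-F^\circ\rangle|\le O(1/L)+O(L^{-1/2})\|H\| .
\end{equation}

Let $X$ consist of the variables $a$ with $\Inf_a(F^\circ)>\tau_0$ or $\Inf_a(Q)>\tau_1$. Let $F'$ and $Q'$ be the parts of $F^\circ$ and $Q$ avoiding $X$. Then $H=Q'-F'$ has all influences at most $4\tau_1$, and $\|H\|^2=\langle H,Q-F^\circ\rangle$. So~\eqref{eq:test} gives $\|Q'-F'\|=O(L^{-1/2})$.

At most $4t/\tau_1$ variables have $\Inf_a(Q)>\tau_1$, so $\|F^{\rm lo}-F'\|^2\le4t\tau_0/\tau_1\le4L^{-2}$. Finally, $Q'$ is an average of $Q$ over uniformly random variables, so it also satisfies~\eqref{eq:Qbounded}. Since $\Delta$ is 1-Lipschitz and $\|F^{\rm lo}-Q'\|^2=O(1/L)$, the proposition follows.
\end{proof}

\section{Rounding a Certificate}

\subsection{Finding a Non-Expanding Set}

We begin by noting that a fractional set of roughly the right size is enough.

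\begin{observation}\label{obs:round}
If $u:V\to[0,1]$ has $\E_xu(x)\le2\delta$, then some $S$ with $\mu(S)=\delta$ has $\cB(\one_S,\one_S)\ge\cB(u,u)/128$.
\end{observation}

\begin{proof}
Let $k=\delta|V|\ge2$. Put each $x$ into $S$ independently with probability $u(x)/8$, so that $\E|S|\le k/4$. Given $x,y\in S$, Markov's inequality shows that $|S|\le k$ with probability at least $1/2$. Hence $\Pr[x,y\in S\text{ and }|S|\le k]\ge u(x)u(y)/128$, and this also holds when $x=y$. So some $S$ of size at most $k$ satisfies the bound. Add arbitrary vertices to reach size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varphi$ from Lemma~\ref{lem:hard} and put $L=N^{1/(2C_1+24)}$. Choose $c\le\beta/16$ small enough that $N^c\le L$, $C_0^{c\log N}\le L$ and $\xi\ge L^{-1/4}$. Then $\pE$ satisfies~\eqref{eq:cert}, and each $F_x$ has degree at most $2L$. Put $M_x=\pE F_x^2$. By Cauchy--Schwarz and~\eqref{eq:norm},
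\begin{equation}\label{eq:mass}
\E_xM_x\le\delta+2\xi\le1.1\delta,\qquad \E_x\max(M_x-1,0)\le2\xi .
\end{equation}

We will construct a random $u:V\to[0,1]$ such that
\begin{equation}\label{eq:goal}
\E\Big[\cB(u,u)\cdot\one\big[\E_xu\le2\delta\big]\Big]\ge\kappa^2\delta/200 .
\end{equation}
Observation~\ref{obs:round} then gives a set with $\stay(S)\ge\kappa^2/25600$, as required. To handle the indicator, note that $s\le3(s-s_0)^2/\delta$ whenever $s>2\delta$ and $s_0\le1.1\delta$. Since $\cB(u,u)\le\E_xu$, for any such $s_0$ we have
\begin{equation}\label{eq:large}
\cB(u,u)\cdot\one\big[\E_xu>2\delta\big]\le\frac3\delta\Big(\E_xu-s_0\Big)^2 .
\end{equation}

{\bf Removing globally influential variables.} Apply Lemma~\ref{lem:reg} to the whole family $(F_x)$ at the root, with $x$ uniform, $\tau=\tau_0L^{-3}$ and $T=L^{C_1+11}$. Each leaf $\sigma$ fixes at most $\sqrt N$ variables, and $\Psi_\sigma$ is $(1/4,\beta N/2)$-expanding. Call $\sigma$ \emph{good} if $\E_x\Inf_a(F_{x,\sigma})\le\tau_0L^{-3}$ for all $a$. A leaf is bad with probability $O(1/L)$.

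Let $z=(\sigma,A)$ range over the pairs with $\sigma$ good and $A$ canonical in $\Psi_\sigma$, $|A|\le2L$. Define
\[
h_z(x)=\sqrt{p(\sigma)}\;\widehat{F_{x,\sigma}}(A),\qquad B_z=\{x:\Inf_a(F_{x,\sigma})>\tau_0\text{ for some }a\in A\}.
\]
Then $\sum_zh_z(x)^2\le M_x$. By Markov's inequality and a union bound, $\mu(B_z)\le2L^{-2}$.

By~\eqref{eq:norm}, a bad leaf has $\pE_\sigma\E_{x\sim y}F_xF_y\le1+2\E_x(\pE_\sigma(F_x^2-F_x)^2)^{1/2}$. So the bad leaves contribute at most $O(1/L)+2\xi$ to $\pE\E_{x\sim y}F_xF_y$. It follows that
\begin{equation}\label{eq:total}
\sum_z\cB(h_z,h_z)\ge\kappa\delta-3\xi .
\end{equation}

{\bf Splitting into a dense and a sparse part.} Put
\[
f_z=h_z\cdot\one_{V\setminus B_z},\qquad D_z=B_z\cup\{x:|h_z(x)|>\sqrt L\,\|h_z\|_V\},\qquad g_z=|h_z|\cdot\one_{D_z}.
\]
Then $\mu(D_z)\le2/L$ and $|h_z|\le g_z+\sqrt L\,\|h_z\|_V$. Also, $|h_z|\one_{B_z}$ is at most $g_z$ and has mean at most $\sqrt{\mu(B_z)}\,\|h_z\|_V$. Therefore
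\[
\cB(h_z,h_z)-\cB(f_z,f_z)\le2\cB(|h_z|\one_{B_z},|h_z|)\le2\cB(g_z,g_z)+2\sqrt{2/L}\,\|h_z\|_V^2 .
\]
Summing over $z$ and using~\eqref{eq:mass} and~\eqref{eq:total}, we find that
\[
\sum_z\cB(f_z,f_z)\ge\kappa\delta/2\qquad\text{or}\qquad\sum_z\cB(g_z,g_z)\ge\kappa\delta/5 .
\]

{\bf The dense case.} Suppose the first inequality holds. Draw a leaf $\sigma$ and a uniform $w$. If $\sigma$ is bad, let $u=v=0$. Otherwise let $v(x)$ be the value at $w$ of the low-influence part of $F_{x,\sigma}$, as in Proposition~\ref{prop:key}, and let $u(x)$ be the point of $[0,1]$ nearest to $v(x)$. By Parseval's identity,
\[
\E\cB(v,v)=\sum_z\cB(f_z,f_z)\ge\kappa\delta/2,\qquad \E\|v\|_V^2\le1.1\delta .
\]
Proposition~\ref{prop:key}, applied in each $\Psi_\sigma$, gives $\E\|u-v\|_V^2\le2\xi^2+O(1/L)\le3\xi^2$. Since $|u|\le|v|$,
\[
\E\cB(u,u)\ge\E\cB(v,v)-2\E\big[\|u-v\|_V\|v\|_V\big]\ge\kappa\delta/2-4\xi .
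\]

It remains to control the size of $u$. On the event that $\sigma$ is good, write
\[
\E_xu-\delta=\E_x(u-v)+\E_x\big(v(x)-F_{x,\sigma}(w)\big)+\Big(\E_xF_{x,\sigma}(w)-\delta\Big).
\]
Over this event, the first term has mean square at most $3\xi^2$. The second has mean square $\sum_z(\E_xh_z\one_{B_z})^2\le2L^{-2}\sum_z\|h_z\|_V^2=O(L^{-2})$. The third has mean square at most $\xi^2$, by~\eqref{eq:iso} and~\eqref{eq:cert}. The sum thus has mean square at most $9\xi^2$. By~\eqref{eq:large}, the left side of~\eqref{eq:goal} is at least $\kappa\delta/2-4\xi-27\xi^2/\delta\ge\kappa\delta/4$.

{\bf The sparse case.} Suppose the second inequality holds. Draw independent exponential variables $\theta_z$ of mean one, and let
\[
T_z=\{x:g_z(x)^2>\theta_z\},\qquad T=\bigcup_zT_z,\qquad u=\one_T .
\]
We have $\E\mu(T)\le\sum_z\E\mu(T_z)\le\sum_z\|g_z\|_V^2\le1.1\delta$. Each $T_z$ lies in $D_z$, so the Efron--Stein inequality gives $\operatorname{Var}\mu(T)\le\sum_z\E\mu(T_z)^2\le2.2\delta/L$.

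Put $q(x,y)=\sum_z\min(g_z(x),g_z(y))^2$, which is at most $M_x$. Some $T_z$ contains both $x$ and $y$ with probability
\[
1-e^{-q(x,y)}\ge\tfrac12\min(q(x,y),1)\ge\tfrac12\big(q(x,y)-\max(M_x-1,0)\big).
\]
By Cauchy--Schwarz,
\[
(\kappa\delta/5)^2\le\Big(\E_{x\sim y}\sum_zg_z(x)g_z(y)\Big)^2\le\E_{x\sim y}q(x,y)\cdot\E_{x\sim y}\sum_z\max(g_z(x),g_z(y))^2\le2.2\delta\E_{x\sim y}q(x,y).
\]
With~\eqref{eq:mass}, this gives $\E\cB(u,u)\ge\kappa^2\delta/110-\xi$. Now apply~\eqref{eq:large} with $s_0=\E\mu(T)$. The left side of~\eqref{eq:goal} is at least $\kappa^2\delta/110-\xi-O(1/L)\ge\kappa^2\delta/200$.
\end{proof}

\subsection{Non-Existence of Shallow Reductions}

\begin{proof}[Proof of Corollary~\ref{cor:sse}]
A local reduction to $\Pi$ followed by a shallow reduction from $\Pi$ is shallow. Indeed, the instance of $\Pi$ has $N^{O(1)}$ bits, each depending on $O(1)$ variables. Substituting for these bits multiplies $\ell$, $t$ and $D$ by constants, and the axiom can be replaced by its SoS proof. So we may assume that the source is Gap-3XOR.

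Run the reduction on the instance of Theorem~\ref{thm:main} for large $N$. This is a NO instance, yet the output has a set of density $\delta$ with $\stay\ge10^{-5}\kappa^2$. This contradicts soundness. For the last claim, take $\kappa=1-\eta$ and note that $10^{-5}(1-\eta)^2>\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kvc}]
Run the composed reduction on the same instance, and let $r=(2-\kappa)\delta$ be its YES value. If $\kappa<1/2$, every set of density $\delta$ touches at most a $2\delta<4r/3$ fraction of the edges. If $\kappa\ge1/2$, Theorem~\ref{thm:main} gives a set touching at most a $(2-10^{-5}/4)\delta<(2-10^{-6})r$ fraction. In both cases soundness fails.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} leaves several routes to SSEH and its consequences open.
\begin{itemize}
\item The witness map may fail to be shallow. Khot's quasi-random PCP~\cite{Kho06}, for example, begins with a low-degree extension of the entire assignment. Such an encoding escapes our theorem only if the later steps use its structure. If they work for arbitrary instances of Label Cover or Unique Games and are shallow, then Corollary~\ref{cor:sse} applies to them.
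\item The completeness argument may have no low-degree SoS proof.
\item For Min $k$-VC, a reduction may use irregular graphs or densities below $N^{-c}$.
\end{itemize}
It would also be interesting to raise the degree allowed at the leaves from $c\log N$ to $N^c$. The only obstacle in our proof is the factor $C_0^t$ in Lemma~\ref{lem:inv}.

The main question that remains is whether SSEH is true. Our rounding does not give an algorithm, because it uses the canonical monomial basis of one particular pseudo-expectation. If the split into a sparse part and a bounded dense part could be carried out for arbitrary pseudo-expectations of degree $n^{o(1)}$, then SSE could be solved in time $\exp(n^{o(1)})$ on $n$-vertex graphs. In that case SSEH would be false unless NP has subexponential algorithms.

\begin{thebibliography}{BGMT12}
\bibitem[ABS10]{ABS10} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for unique games and related problems. In \emph{FOCS}, 2010.
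\bibitem[AR01]{AR01} M.~Alekhnovich and A.~Razborov. Lower bounds for polynomial calculus: non-binomial case. In \emph{FOCS}, 2001.
\bibitem[AS19]{AS19} P.~Austrin and A.~Stankovi\'c. Global cardinality constraints make approximating some Max-2-CSPs harder. In \emph{APPROX}, 2019.
\bibitem[BGMT12]{BGMT12} S.~Benabbas, K.~Georgiou, A.~Magen, and M.~Tulsiani. SDP gaps from pairwise independence. \emph{Theory of Computing}, 8, 2012.
\bibitem[Bon26]{Bon26} \'E.~Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.
\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem[DSTW10]{DSTW10} I.~Diakonikolas, R.~Servedio, L.-Y.~Tan, and A.~Wan. A regularity lemma, and low-weight approximators, for low-degree polynomial threshold functions. In \emph{CCC}, 2010.
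\bibitem[GK15]{GK15} R.~Gandhi and G.~Kortsarz. On set expansion problems and the small set expansion conjecture. \emph{Discrete Applied Mathematics}, 194, 2015.
\bibitem[Gri01]{Gri01} D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoretical Computer Science}, 259, 2001.
\bibitem[H{\aa}s01]{Has01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J.~ACM}, 48(4), 2001.
\bibitem[Kho02]{Kho02} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, 2002.
\bibitem[Kho06]{Kho06} S.~Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and bipartite clique. \emph{SIAM J.~Comput.}, 36(4), 2006.
\bibitem[KMS18]{KMS18} S.~Khot, D.~Minzer, and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. In \emph{FOCS}, 2018.
\bibitem[KT02]{KT02} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships. \emph{J.~ACM}, 49(5), 2002.
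\bibitem[Man18]{Man18} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis. \emph{Algorithms}, 11(1), 2018.
\bibitem[Man19]{Man19} P.~Manurangsi. A note on Max $k$-Vertex Cover: faster FPT-AS, smaller approximate kernel and improved approximation. In \emph{SOSA}, 2019. arXiv:1810.03792.
\bibitem[MOO10]{MOO10} E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Annals of Mathematics}, 171, 2010.
\bibitem[OAI26a]{OAI26a} OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.
\bibitem[OAI26b]{OAI26b} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, September 2026.
\bibitem[RS10]{RS10} P.~Raghavendra and D.~Steurer. Graph expansion and the unique games conjecture. In \emph{STOC}, 2010.
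\bibitem[RST12]{RST12} P.~Raghavendra, D.~Steurer, and M.~Tulsiani. Reductions between expansion problems. In \emph{CCC}, 2012.
\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem[Sch08]{Sch08} G.~Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. In \emph{FOCS}, 2008.
\bibitem[SS10]{SS10} O.~Schramm and J.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Annals of Mathematics}, 171, 2010.
\bibitem[Tul09]{Tul09} M.~Tulsiani. CSP gaps and reductions in the Lasserre hierarchy. In \emph{STOC}, 2009.
\end{thebibliography}

\appendix
\section{Expanding 3XOR Instances of Bounded Degree}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Assume $\varepsilon\le1$ and let $\lambda=\lceil8/\varepsilon^2\rceil$. Choose $\lambda N$ equations independently, each on a uniformly random triple with a uniformly random sign. By Hoeffding's inequality, the probability that some assignment satisfies more than a $(1+\varepsilon)/2$ fraction is at most $2^Ne^{-\varepsilon^2\lambda N/2}=o(1)$.

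For $s\le N/2$, the probability that some $s$ equations involve at most $v=\lfloor7s/4\rfloor$ variables is at most
\[
\binom{\lambda N}{s}\binom Nv\Big(\frac vN\Big)^{3s}\le\Big(C_\lambda\,(s/N)^{1/4}\Big)^s,
\]
where $C_\lambda$ depends only on $\lambda$. For small enough $\beta$, the sum over $1\le s\le\beta N$ is $o(1)$. If $s$ equations involve at least $7s/4$ variables, then at least $2\cdot7s/4-3s=s/2$ of these occur exactly once. This is the required expansion.

By Markov's inequality, a given equation contains a variable of degree more than $d$ with probability at most $9\lambda/d$. Take $d\ge72\lambda/\varepsilon$. With probability at least $1/2$, at most an $\varepsilon/4$ fraction of the equations contain such a variable. Deleting them preserves expansion and leaves value at most $\frac{(1+\varepsilon)/2}{1-\varepsilon/4}\le1/2+\varepsilon$.
\end{proof}

\end{document}
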